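\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{\textbf{A virial proof of averaging for the\\ one-dimensional piston}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A piston of large mass $M$ is driven by finitely many non-interacting
particles in an interval. Wright proved that, for times of order
$M^{1/2}$, the slow variables stay within $\cO(M^{-1/2})$ of a solution
of the averaged equation. The bound is uniform in the initial condition
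and, if the collisions are smoothed, in the width of the smoothing. We
give a short proof of both results. For hard collisions it rests on the
virial identity. For smoothed collisions we write down a substitute for
the virial, whose bounds follow by scaling from one collision with a
fixed wall.
\end{abstract}

\section{Introduction}

Place a heavy point of mass $M$, the piston, in the unit interval, with
finitely many light particles on each side of it. The light particles
pass through one another and bounce between the piston and the ends of
the interval. If the total energy is bounded, the piston has speed
$\cO(M^{-1/2})$, so it is struck many times before it moves
appreciably. One therefore expects it to respond only to the mean force,
or pressure, of each particle. This is among the most elementary models
of the adiabatic piston; see \cite{CLS,Gru} for the physical background.

Sinai~\cite{Sin} found the resulting averaged equation and showed that
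it makes the piston oscillate. Neishtadt and Sinai~\cite{NS} connected
the problem with Anosov's averaging theorem. Wright~\cite{Wri} (see also
\cite{Thesis}) proved that the error of averaging is $\cO(M^{-1/2})$ for
times of order $M^{1/2}$, for all initial conditions in a compact set.
Gorelyshev and Neishtadt~\cite{GN} obtained this rate independently, by
canonical perturbation theory in action-angle variables.

Wright also treated the soft core problem, where a potential of range
$\delta$ replaces the collisions, and showed that the estimate is
uniform as $\delta\to0$. This is the harder result, because the forces
have size $1/\delta$. His proof introduces angle coordinates, controls
their evolution by estimating singular integrals, cuts each orbit into
round trips, and compares each round trip with an unperturbed one.

This paper gives a simpler proof of both theorems, under the same
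hypotheses and for any number of particles. We show that the impulse
which a particle gives to the piston differs from the time integral of
its pressure by a bounded amount. The reason is an exact identity
\[
  \frac{dG}{dt}=\text{pressure}-\text{force}
     +\frac{\partial G}{\partial L}\,\frac{dL}{dt},
\]
in which $L$ is the length of the particle's chamber and $G$ and
$\partial G/\partial L$ are bounded. For hard collisions, $G=mxv/L$. For
soft collisions, $G$ is given by the two-line formula \eqref{eq:G}. We
work in the original positions and velocities throughout. There are no
singular integrals, no canonical transformations, and no comparisons of
round trips.

Several ingredients are borrowed. Computing pressure from $mxv$ goes
back to Clausius~\cite{Cla}, and $mxv/L$ appears in action-angle form in
\cite{GN} as a shift of the piston's momentum. Writing an oscillating
term as a time derivative is the classical device of averaging
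theory~\cite{SV}. As in \cite{Wri}, we treat the particles separately
and finish with Gronwall's inequality. Rescaling the layer near a steep
wall is also standard; see, for example, \cite{RRT}. Our contribution is
to assemble $G$ from two copies of one function that does not depend on
$\delta$, so that uniformity in $\delta$ follows from compactness.

\section{Statement of results}

\subsection{The hard core problem}

Let $X\in(0,1)$ be the position of the piston. Put $\eps=M^{-1/2}$ and
write its velocity as $\eps W$. Number the gas particles
$j=1,\dots,n$, with fixed masses $m_j>0$, and set
\[
  (\sigma_j,L_j)=
  \begin{cases}
    (+1,\;X)   & \text{if particle $j$ is left of the piston},\\
    (-1,\;1-X) & \text{if it is right of the piston}.
  \end{cases}
\]
Thus $L_j$ is the length of its chamber, and $\dot L_j=\eps\sigma_jW$.
Let $x_j\in[0,L_j]$ be the distance from the particle to the fixed wall
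of that chamber, and let $v_j=\dot x_j$ and $E_j=m_jv_j^2/2$.

The motion is free except for elastic collisions of the gas particles
with the walls and the piston. If several particles reach the piston at
once, they collide with it one after another, in any order; this
includes the convention of \cite{Wri}. Orbits are taken to be left
continuous. The slow variables are
\[
  h=(X,W,E_1,\dots,E_n),
\]
and $h(t)$ denotes their value along an orbit.

\subsubsection{The averaged equation}

Hold the piston fixed. Then particle $j$ moves with some period
$\Theta_j$, and in each period it gives the piston the impulse
$\sqrt{8m_jE_j}$. Its \emph{pressure} is
\begin{equation}\label{eq:pressure}
  p_j=\frac{\sqrt{8m_jE_j}}{\Theta_j},
\end{equation}
which for hard collisions equals $2E_j/L_j$. In the slow time
$\tau=\eps t$, the averaged equation is
\begin{equation}\label{eq:avg}
  \frac{dX}{d\tau}=W,\qquad
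  \frac{dW}{d\tau}=\sum_j\sigma_jp_j,\qquad
  \frac{dE_j}{d\tau}=-\sigma_jWp_j .
\end{equation}
Write $\bar H(h)$ for its right-hand side and $\bar h(\tau)$ for its
solution with $\bar h(0)=h(0)$. Given a compact set $\cV$, let
\[
  T_\eps=\inf\{\tau\ge0:\ \bar h(\tau)\notin\cV\ \text{ or }\
  h(\tau/\eps)\notin\cV\}.
\]

\subsubsection{Main result for hard collisions}

\begin{thm}[{\cite[Theorem 2.1]{Wri}}; see also \cite{GN}]\label{thm:hard}
Let $\cV\subset(0,1)\times\R\times(0,\infty)^n$ be compact and let
$T>0$. There are $C,\eps_0>0$ such that, for $0<\eps\le\eps_0$, every
orbit with $h(0)\in\cV$ satisfies
\begin{equation}\label{eq:main}
  \sup_{0\le\tau\le T\wedge T_\eps}
  \abs{h(\tau/\eps)-\bar h(\tau)}\le C\eps .
\end{equation}
\end{thm}

In \cite{Wri} this is stated for the speeds $s_j=\sqrt{2E_j/m_j}$, for
which the last equation in \eqref{eq:avg} reads
$ds_j/d\tau=-\sigma_js_jW/L_j$. The two statements are equivalent,
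since $E_j\mapsto s_j$ is bi-Lipschitz on compact subsets of
$(0,\infty)$.

\subsection{The soft core problem}

Fix $\kappa\in\cC^2(\R)$ with $\kappa=0$ on $[1,\infty)$ and $\kappa'<0$
on $(-\infty,1)$. For $\delta>0$ let $\kappa_\delta(y)=\kappa(y/\delta)$.
We replace the collisions by this repulsive potential. Particle $j$ now
pushes the piston with the force $f_j=-\kappa_\delta'(L_j-x_j)\ge0$, and
the equations of motion are
\begin{equation}\label{eq:soft}
  \dot X=\eps W,\qquad \dot W=\eps\sum_j\sigma_jf_j,\qquad
  \dot x_j=v_j,\qquad m_j\dot v_j=-\kappa_\delta'(x_j)-f_j .
\end{equation}
The energies that enter $h$ become
\begin{equation}\label{eq:energy}
  E_j=\tfrac12m_jv_j^2+\kappa_\delta(x_j)+\kappa_\delta(L_j-x_j).
\end{equation}
Note that $E_j<\kappa(0)$ forces $0<x_j<L_j$. The averaged vector field
$\bar H^\delta$ is again given by \eqref{eq:pressure} and
\eqref{eq:avg}, with $\Theta_j$ the period of the soft motion when the
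piston is fixed. We define $\bar h$ and $T_\eps$ as before, adding a
superscript $\delta$ when needed. The value $\delta=0$ stands for the
hard core system.

\subsubsection{Main result for soft collisions}

\begin{thm}[{\cite[Theorem 2.2]{Wri}}]\label{thm:soft}
Let $\cV\subset(0,1)\times\R\times(0,\kappa(0))^n$ be compact. There is
$\delta_0>0$ with the following properties. The map
$(\delta,h)\mapsto\bar H^\delta(h)$ is $\cC^1$ on
$[0,\delta_0]\times\cV$. For each $T>0$ there are $C,\eps_0>0$ such that
\eqref{eq:main} holds for all $0\le\delta\le\delta_0$, all
$0<\eps\le\eps_0$, and all orbits with $h(0)\in\cV$.
\end{thm}

\subsection{An application}

As in \cite{Wri}, one can now compare the two systems with each other.

\begin{cor}
In the setting of Theorem~\ref{thm:soft}, if
$h^\delta(0)=h^0(0)\in\cV$, then
$\abs{h^\delta(t)-h^0(t)}=\cO(\eps+\delta)$ uniformly for
$0\le\eps t\le T\wedge T_\eps^\delta\wedge T_\eps^0$.
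\end{cor}

Indeed, $\bar H^\delta(h)$ is Lipschitz in $(\delta,h)$ by
\eqref{eq:p} below. Gronwall's inequality gives
$\bar h^\delta-\bar h^0=\cO(\delta)$, and we apply \eqref{eq:main}
twice.

\section{Preparatory material}

Enclose $\cV$ in a box $\cB=[\ell,1-\ell]\times[-w,w]\times I^n$. Here
$\ell>0$, and $I$ is a compact interval in $(0,\infty)$ for
Theorem~\ref{thm:hard} and in $(0,\kappa(0))$ for
Theorem~\ref{thm:soft}. We consider only times
\[
  0\le t\le t_*:=(T\wedge T_\eps)/\eps .
\]
By left continuity, $h(t)$ and $\bar h(\eps t)$ lie in $\cV$ at all such
times. Constants in the $\cO$ notation may depend on $\cB$, $T$,
$\kappa$ and the masses $m_1,\dots,m_n$, but \emph{not on $\eps$,
$\delta$, $t$ or the orbit}. The total energy $W^2/2+\sum_jE_j$ is
conserved, so $W$ and all $v_j$ are $\cO(1)$.

\subsection{The impulse on the piston}

A hard collision of particle $j$ with the piston transfers the impulse
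$J=2m_j(v_j^--\eps\sigma_jW^-)/(1+\eps^2m_j)>0$, where $\mp$ marks
values before and after the collision. Conservation of momentum and
energy gives
\begin{equation}\label{eq:collision}
  m_j\Delta v_j=-J,\qquad \Delta W=\eps\sigma_jJ,\qquad
  \Delta E_j=-\Delta(W^2/2)=-\eps\sigma_j\frac{W^-+W^+}{2}\,J .
\end{equation}
In particular $v_j^+=-v_j^-+\cO(\eps)$. For small $\eps$ the particle
therefore outruns the piston, and must visit its wall before it can hit
the piston again. So there are finitely many collisions in $[0,t_*]$.

Let $P_j(t)$ be the total impulse that particle $j$ gives to the piston
during $[0,t)$. This is the sum of its $J$'s if $\delta=0$, and
$\int_0^tf_j\,dt$ if $\delta>0$. In both cases $P_j$ is nondecreasing
and
\begin{equation}\label{eq:exact}
  dX=\eps W\,dt,\qquad dW=\eps\sum_j\sigma_j\,dP_j,\qquad
  dE_j=-\eps\sigma_jW\,dP_j .
\end{equation}
For $\delta>0$ this follows from \eqref{eq:soft} and \eqref{eq:energy}.
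For $\delta=0$ it is \eqref{eq:collision}, with the convention that at a
jump an integrand takes the mean of its values before and after. Under
this convention the product rule $d(AB)=A\,dB+B\,dA$ is exact at jumps.
Simultaneous collisions count as successive jumps, and the states
between them count as part of the orbit.

\subsection{Reduction to an estimate for one particle}

Equations \eqref{eq:exact} become the averaged equation when $dP_j$ is
replaced by $p_j\,dt$. The error in this replacement is measured by
\[
  R_j(t)=P_j(t)-\int_0^tp_j\,dt ,
\]
where $p_j$ is evaluated along the actual orbit.

\begin{lem}\label{lem:reduction}
Suppose that the $p_j$ are bounded and Lipschitz on $\cB$, uniformly in
$\delta$, and that $R_j=\cO(1)$ on $[0,t_*]$ for every $j$. Then
\eqref{eq:main} holds.
\end{lem}

\begin{proof}
We have $P_j(t_*)=\cO(1+t_*)$. Since $P_j$ is nondecreasing, the total
variation of $W$ is at most $\eps\sum_jP_j(t_*)=\cO(1)$. Hence
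\[
  \int_0^tW\,dR_j=W(t)R_j(t)-\int_0^tR_j\,dW=\cO(1).
\]
Substituting $dP_j=p_j\,dt+dR_j$ in \eqref{eq:exact} and integrating, we
get
\[
  h(t)=h(0)+\eps\int_0^t\bar H(h)\,dt+\cO(\eps).
\]
The path $\bar h(\eps t)$ satisfies the same equation without the error
term. If $\Lambda$ is a Lipschitz constant for $\bar H$ on $\cB$, the
bounded function $u(t)=\abs{h(t)-\bar h(\eps t)}$ thus obeys
$u(t)\le\cO(\eps)+\eps\Lambda\int_0^tu\,dt$. By Gronwall's inequality,
$u(t)\le\cO(\eps)e^{\Lambda T}$.
\end{proof}

From now on we look at a single particle and drop the index $j$. All
that we need to know about the rest of the system is that $L$ is
continuous and $\dot L=\cO(\eps)$.

\section{Proof of the hard core theorem}\label{sct:hard}

The pressure $p=2E/L$ is smooth on $\cB$. Let
\[
  G=\frac{mxv}{L},
\]
so that $\abs G\le m\abs v=\cO(1)$. Between collisions,
$\dot G=p-G\dot L/L$. When the particle hits the wall, $x=0$ and $G$
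does not jump. When it hits the piston, $x=L$ and
$\Delta G=m\Delta v=-J$. Collisions of other particles do not change
$x$, $v$ or $L$. Therefore
\[
  R(t)=G(0)-G(t)-\int_0^t\frac{G\dot L}{L}\,dt
      =\cO(1+\eps t)=\cO(1),
\]
and Theorem~\ref{thm:hard} follows from Lemma~\ref{lem:reduction}. \qed

\section{Proof of the soft core theorem}

\subsection{One collision with a fixed wall}

Consider the system
\begin{equation}\label{eq:wall}
  \dot y=v,\qquad m\dot v=-\kappa'(y),
\end{equation}
which contains neither $\eps$ nor $\delta$. Let $\Omega$ be the open
invariant set on which its energy $E=mv^2/2+\kappa(y)$ lies in
$(0,\kappa(0))$. On $\Omega$ we have $y>0$ and $v$ is bounded, so
solutions exist for all time.

\begin{lem}\label{lem:clock}
Along each solution in $\Omega$, the velocity vanishes exactly once. Let
$\psi(y,v)$ be the signed time elapsed since that moment. Then
$\psi\in\cC^1(\Omega)$, and there is a $\cC^1$ function $b$ on
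$(0,\kappa(0))$ such that
\[
  \psi(y,v)=\frac{y+b(E)}{v}\qquad\text{for }y\ge1 .
\]
\end{lem}

\begin{proof}
The velocity is nondecreasing. If it were always negative, $y$ would
decrease to a limit $y_\infty\ge0$ and $v$ would tend to $0$. Then
$\kappa(y_\infty)=E>0$, so $\dot v$ would have a positive limit, which
is absurd. By time reversal, $v$ is not always positive either. So $v$
has a zero. At any zero $\kappa(y)=E>0$, and hence $\dot v>0$. The zero
is therefore unique and simple. The flow of \eqref{eq:wall} is $\cC^1$
because $\kappa\in\cC^2$, so $\psi$ is $\cC^1$ by the implicit function
theorem.

Put $s=\sqrt{2E/m}$ and $b(E)=s\,\psi(1,s)-1$. For $y\ge1$ the motion is
free, so $\psi(y,s)=\psi(1,s)+(y-1)/s=(y+b(E))/s$. Time reversal gives
$\psi(y,-s)=-\psi(y,s)$.
\end{proof}

For $0<\delta\le1$ set
\[
  \psi_\delta(y,v)=\delta\,\psi(y/\delta,v).
\]
Rescaling space and time by $\delta$ shows that $\psi_\delta$ increases
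at unit rate along solutions of
\begin{equation}\label{eq:walldelta}
  \dot y=v,\qquad m\dot v=-\kappa_\delta'(y).
\end{equation}
With $E=mv^2/2+\kappa_\delta(y)$, Lemma~\ref{lem:clock} gives
\begin{equation}\label{eq:free}
  \psi_\delta(y,v)=\frac{y+\delta b(E)}{v}\qquad\text{for }y\ge\delta .
\end{equation}

\begin{lem}\label{lem:bounds}
For $0<y\le1$ and $E\in I$, the functions $\psi_\delta$,
$\partial_y\psi_\delta$ and $\kappa_\delta'(y)\psi_\delta$ are
$\cO(1)$.
\end{lem}

\begin{proof}
For $y\le\delta$, they equal $\delta\psi$, $\partial_y\psi$ and
$\kappa'\psi$ evaluated at $(y/\delta,v)$. This point lies in the fixed
compact subset $\{y\le1,\ E\in I\}$ of $\Omega$. For $y>\delta$, use
\eqref{eq:free}: there $\abs v=\sqrt{2E/m}$ is bounded below, and
$\kappa_\delta'(y)=0$.
\end{proof}

\subsection{The averaged vector field}

Choose $\delta_0>0$ so that $4\delta_0(1+\max_I\abs b)\le\ell$ for each
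of the $n$ particles. For $\delta\le\delta_0$ we then have $L>2\delta$
and $L+2\delta b(E)\ge\ell/2$ on $\cB$.

With the piston fixed, the particle travels from its turning point at
the wall to the middle of the chamber in time $\psi_\delta(L/2,s)$,
where $s=\sqrt{2E/m}$. By symmetry this is a quarter of its period. So
\eqref{eq:free} gives $\Theta=2(L+2\delta b(E))/s$, and
\eqref{eq:pressure} becomes
\begin{equation}\label{eq:p}
  p=\frac{2E}{L+2\delta b(E)} .
\end{equation}
This formula is also correct for $\delta=0$. It follows that $p$ and
$\bar H^\delta$ are $\cC^1$, and hence bounded and Lipschitz, on the
compact convex set $[0,\delta_0]\times\cB$. This proves the first
assertion of Theorem~\ref{thm:soft}.

\subsection{Uniform convergence}

Section~\ref{sct:hard} covers $\delta=0$, so let $0<\delta\le\delta_0$.
By Lemma~\ref{lem:reduction}, it remains to show that $R=\cO(1)$.

\paragraph*{Step 1: A substitute for the virial.}
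Regard $E$ and $p$ as functions of $(x,v,L)$ through \eqref{eq:energy}
and \eqref{eq:p}, and define
\begin{equation}\label{eq:G}
  G(x,v,L)=
  \begin{cases}
    p\,\psi_\delta(x,v)        & \text{if } x<L-\delta,\\
    mv+p\,\psi_\delta(L-x,-v)  & \text{if } x>\delta .
  \end{cases}
\end{equation}
In the first region the particle does not feel the piston, and in the
second it does not feel the wall. So in each line the argument of
$\psi_\delta$ has energy $E$ for the system \eqref{eq:walldelta}. The
two open regions cover the chamber. On their overlap $E=mv^2/2$, and by
\eqref{eq:free} the first line minus the second is
\[
  p\,\frac{x+\delta b}{v}+p\,\frac{L-x+\delta b}{v}-mv
  =\frac{2E}{v}-mv=0 .
\]
Thus $G$ is well defined and $\cC^1$.

\paragraph*{Step 2: The identity.}
Suppose first that $L$ is held fixed, so that $E$ and $p$ are constant.
In the first region, $(x,v)$ solves \eqref{eq:walldelta} and $f=0$. In
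the second, $(L-x,-v)$ solves \eqref{eq:walldelta} and $m\dot v=-f$.
Since $\psi_\delta$ increases at unit rate, $\dot G=p-f$ in both
regions. When $L$ moves, the equations for $\dot x$ and $\dot v$ are
unchanged, and the chain rule adds one term:
\begin{equation}\label{eq:identity}
  \dot G=p-f+\dot L\,\partial_LG .
\end{equation}

\paragraph*{Step 3: The bounds.}
Let $p_L$ and $p_E$ be the partial derivatives of \eqref{eq:p}; both are
$\cO(1)$. Differentiating \eqref{eq:G} at fixed $x$ and $v$, we find
\[
  \partial_LG=
  \begin{cases}
    p_L\,\psi_\delta & \text{if } x<L-\delta,\\
    p_L\,\psi_\delta+p_E\,\kappa_\delta'(L-x)\,\psi_\delta
       +p\,\partial_y\psi_\delta & \text{if } x>\delta,
  \end{cases}
\]
where $\psi_\delta$ has the same arguments as in \eqref{eq:G}. By
Lemma~\ref{lem:bounds}, both $G$ and $\partial_LG$ are $\cO(1)$.
Integrating \eqref{eq:identity} gives
\[
  R(t)=\int_0^t(f-p)\,dt
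      =G(0)-G(t)+\int_0^t\dot L\,\partial_LG\,dt
      =\cO(1+\eps t)=\cO(1).
\]
This completes the proof of Theorem~\ref{thm:soft}. \qed

\begin{rem}
If we put $\delta=0$ and $\psi_0(y,v)=y/v$, both lines of \eqref{eq:G}
reduce to $mxv/L$, the function used in Section~\ref{sct:hard}.
\end{rem}

\end{document}
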